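\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,url}
\usepackage[vmargin=2.2cm,hmargin=2.6cm]{geometry}

\newtheorem{Thm}{Theorem}
\newtheorem*{Thm*}{Theorem}
\newtheorem{CThm}{Classical Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{Defi}{Definition}
\newtheorem{Rem}{Remark}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[Bounds and large deviations for the Kummer ratio]
{Bounds and large deviations for the Kummer ratio\\ of prime cyclotomic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R(q)$ be the quotient of the relative class number of the $q$-th cyclotomic field, $q$ prime, by the value Kummer predicted. Kandhil, Languasco, Moree, Saad Eddin and Sedunova obtained $\max\{R(q),R(q)^{-1}\}<e^{0.41}\log q$ under the Riemann Hypothesis for odd characters. We prove the bound $\frac13\log q$ for all large $q$, without that hypothesis. We also lower the order of magnitude outside thin sets. For $0<\theta<1$, the bound $(\log q)^\theta$ fails for at most $Q^{1-\theta/2+o(1)}$ primes $q\le Q$, and a bound $O(\log\log q)$ fails for $O(Q^{1-1/\log\log Q})$ of them.
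\end{abstract}
\maketitle

\section{Introduction}

Let $q$ be an odd prime, $\Q(\zeta_q)$ the $q$-th cyclotomic field and $\Q(\zeta_q)^+$ its maximal real subfield. The Dedekind zeta functions of both fields split into Dirichlet $L$-series modulo $q$. In their quotient only the odd characters survive:
\begin{equation}\label{quot}
\frac{\zeta_{\Q(\zeta_q)}(s)}{\zeta_{\Q(\zeta_q)^+}(s)}=\prod_{\chi(-1)=-1}L(s,\chi).
\end{equation}
Throughout, $p$ and $q$ are primes, $\log_2x=\log\log x$, and $b\in\{-1,1\}$.

\subsection{Kummer's conjecture}
Dividing the class number of $\Q(\zeta_q)$ by that of $\Q(\zeta_q)^+$ gives an integer $h_1(q)$, the \emph{relative class number}.

\begin{Defi}
The \emph{Kummer ratio} is
\[
R(q):=\frac{h_1(q)}{2q\,(q/4\pi^2)^{(q-1)/4}}.
\]
We write $r(q):=\log R(q)$ and $R^*(q):=\max\{R(q),R(q)^{-1}\}=e^{|r(q)|}$.
\end{Defi}

By the class number formula, $R(q)$ is the value of \eqref{quot} at $s=1$. Kummer expected that $R(q)\to1$. Granville \cite{Gr} showed that this is incompatible with the conjectures of Hardy--Littlewood and Elliott--Halberstam, and suggested that the maximal order of $R^*(q)$ is $(\log_2q)^{1/2+o(1)}$.

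Upper bounds were given by Ankeny and Chowla \cite{AC}, Masley and Montgomery \cite{MM}, Puchta \cite{Pu}, Lu and Zhang \cite{LZ} and Debaene \cite{Deb}. These were superseded by Theorem 1 of Kandhil, Languasco, Moree, Saad Eddin and Sedunova \cite{K}. Let $\ell(q)$ tend monotonically to infinity. If no odd character modulo $q$ has a Siegel zero, their theorem gives
\begin{equation}\label{old}
R^*(q)<e^{0.41}(\log q)\,\ell(q)
\end{equation}
for large $q$, and it gives a weaker estimate if there is such a zero. It also shows that $\ell(q)$ can be omitted under RH$_{\rm odd}(q)$, the Riemann Hypothesis for the odd characters modulo $q$. They note that $0.41$ can be replaced by $0.39$.

OpenAI \cite{OAI} has since proved that Dirichlet $L$-series do not vanish for $\Re s>7/8$. This disposes of Siegel zeros, and with it the argument of \cite{K} gives $R^*(q)\ll\log q$. Even the full Riemann Hypothesis, however, leaves that argument at about $1.5\log q$. Our first result goes below this for every large prime.

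\begin{Thm}\label{T1}
For all sufficiently large primes $q$ the following hold.
\begin{enumerate}
\item[1)] Unconditionally, $R^*(q)<\frac13\log q$.
\item[2)] If RH$_{\rm odd}(q)$ holds, then $R^*(q)<\frac14\log q$.
\end{enumerate}
\end{Thm}

Our main result lowers the power of $\log q$, all the way to zero, at the price of a thin exceptional set. Let $M(x)$ be the largest value of $\sum_{a\in\cA}1/a$ over admissible sets $\cA\subseteq[1,x]$ (see Section \ref{sec:adm}). It satisfies $e^{M(x)/2}\ll\log 2x$ for $x\ge1$.

\begin{Thm}\label{T2}
Let $\eps>0$, let $Q$ be large and let $\log_2Q\le W\le\frac12\log Q$. For all odd primes $q\le Q$, with $O_\eps(\pi(Q)e^{-W})$ exceptions,
\[
|r(q)|\le\frac12M\Bigl(\frac{W}{\log_2Q}\Bigr)+(2+\eps)\frac{W}{\log Q}\log_2Q+O_\eps(1).
\]
\end{Thm}

\begin{cor*}
\begin{enumerate}
\item[1)] For fixed $0<\theta<1$ and $\eps>0$,
\[
\#\{q\le Q:R^*(q)>(\log q)^\theta\}\ll Q^{1-\theta/2+\eps}.
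\]
\item[2)] We have $R^*(q)\ll\log_2q$ for all but $O(Q^{1-1/\log_2Q})$ primes $q\le Q$.
\item[3)] There are constants $c,V_0>0$ such that, uniformly for $V_0\le V\le\log_2Q$,
\[
\#\{q\le Q:R^*(q)>V\}\ll\pi(Q)(\log Q)^{-\exp(cV)}.
\]
\end{enumerate}
\end{cor*}

\begin{Rem}
Murty and Petridis \cite{MP} proved that $R^*(q)$ is bounded on a set of primes of density one. This is the case $W=\log_2Q$ of Theorem \ref{T2}. Further results on typical values are in \cite{Gr,CG,K2}. As far as we know, the exceptional sets in earlier work save only powers of $\log Q$.
\end{Rem}

\begin{Rem}
The theorem of \cite{OAI} is needed only for Part 1) of Theorem \ref{T1}. Without it, that part still holds for all but $O(Q^{1/4})$ primes $q\le Q$. The preprint \cite{Liu} presents a proof of the Generalized Riemann Hypothesis, which we have not checked and do not use. It would make Part 2) unconditional.
\end{Rem}

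Part 2) of the Corollary is a factor $(\log_2q)^{1/2}$ away from Granville's prediction. We have not been able to remove the exceptional set. In particular, we do not prove that $R^*(q)=o(\log q)$ along all primes.

Section \ref{sec:prelim} collects the tools and estimates $M(x)$. Section \ref{sec:connect} reduces $r(q)$ to a short sum over primes. The theorems are proved in Sections \ref{sec:T1} and \ref{sec:T2}. Section \ref{sec:remarks} discusses their sharpness and the origin of the methods.

\section{Preliminaries}\label{sec:prelim}

\subsection{Prime number distribution}
As usual, $\pi(u;q,b)$ counts the primes $p\le u$ with $p\equiv b\pmod q$, and $\psi(u,\chi)=\sum_{n\le u}\Lambda(n)\chi(n)$. The number of distinct prime factors of $n$ is $\omega(n)$.

\begin{CThm}[Brun--Titchmarsh, {\cite[Theorem 2]{MV1}}]\label{BT}
For $u>q$,
\[
\pi(u;q,b)\le\frac{2u}{(q-1)\log(u/q)}.
\]
\end{CThm}

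\begin{CThm}[Iwaniec {\cite[Theorems 3 and 6]{Iw}}; see also {\cite[Table 1]{XZ}}]\label{Iwa}
For fixed $v>3/2$ with $v\ne20/9$, and $q\to\infty$,
\[
\pi(q^v;q,b)\le\frac{(c(v)+o(1))\,q^v}{(q-1)\log q},\qquad
c(v):=\begin{cases}8/(6v-7)&\text{if }v<20/9,\\ 16/(8v-3)&\text{if }v>20/9.\end{cases}
\]
\end{CThm}

\subsection{Zeros of Dirichlet $L$-series}
Let $N(\sigma,T,\chi)$ count the zeros $\beta+i\gamma$ of $L(s,\chi)$ with $\beta\ge\sigma$ and $|\gamma|\le T$. For $\frac12\le\sigma\le1$, $T\ge1$ and $\eta>0$, the density theorems of Huxley \cite{Hux} and Montgomery \cite[Theorem 12.2]{Mon} give, respectively,
\begin{align}
\sum_{\chi\bmod q}N(\sigma,T,\chi)&\ll_\eta(qT)^{12(1-\sigma)/5+\eta},\label{hux}\\
\sum_{f\le Q}\ \sideset{}{^*}\sum_{\chi\bmod f}N(\sigma,T,\chi)&\ll(Q^2T)^{5(1-\sigma)/2}(\log QT)^{14}.\label{mont}
\end{align}
The star restricts the sum to primitive characters.

\begin{Defi}
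A prime $q$ is \emph{good} if no $L(s,\chi)$ with $\chi$ odd modulo $q$ vanishes in the region $\Re s>0.99$, $|\Im s|\le q^7$.
\end{Defi}

By \eqref{mont}, all but $O(Q^{1/4})$ primes $q\le Q$ are good. By the next result, all of them are.

\begin{Thm*}[OpenAI {\cite[Theorem 1.1]{OAI}}]
No Dirichlet $L$-series has a zero in the half-plane $\Re s>7/8$.
\end{Thm*}

\subsection{Sieves}
Let $\cD$ be a finite nonempty set of squarefree integers that is closed under taking divisors. Put
\[
g:=\sum_{e\in\cD}\frac1{\varphi(e)},\qquad
s:=\sum_{e\in\cD}\prod_{p\mid e}\frac{p+1}{p-1},\qquad
\lambda_d:=\frac{(-1)^{\omega(d)}d}{g}\sum_{e\in\cD,\ d\mid e}\frac1{\varphi(e)}.
\]
These are Selberg's weights \cite[Chapter 6]{IK}. They are supported on $\cD$ and satisfy
\begin{equation}\label{selberg}
\lambda_1=1,\qquad|\lambda_d|\le1,\qquad
\sum_{d,d'}\frac{\lambda_d\lambda_{d'}}{[d,d']}=\frac1g,\qquad
\sum_d|\lambda_d|=\frac sg.
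\end{equation}

We need two forms of the large sieve. First \cite[Theorem 7.14]{IK}, suppose that a set $\mathcal S\subseteq[1,Q]$ of integers omits $J<p$ classes modulo each prime $p$ dividing a squarefree number $P$. Then
\begin{equation}\label{LS1}
\#\mathcal S\le2Q\Bigl(\sum_{d\mid P,\ d\le\sqrt Q}\ \prod_{p\mid d}\frac J{p-J}\Bigr)^{-1}.
\end{equation}
Second, the Bombieri--Davenport inequality \cite[Th\'eor\`eme 8]{Bom} implies that
\[
\sum_{f\le\sqrt Q}\log\frac{\sqrt Q}f\ \sideset{}{^*}\sum_{\chi\bmod f}\Bigl|\sum_{\sqrt Q<q\le Q}a_q\chi(q)\Bigr|^2\le2Q\sum_q|a_q|^2 .
\]
By duality, if $\chi$ runs over the primitive characters of conductor at most $Q^{1/2-\eta}$, the trivial one included, then
\begin{equation}\label{LS2}
\sum_{\sqrt Q<q\le Q}\Bigl|\sum_\chi c_\chi\chi(q)\Bigr|^2\le\frac{2Q}{\eta\log Q}\sum_\chi|c_\chi|^2.
\end{equation}

\subsection{The measure of an admissible set}\label{sec:adm}
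A finite set $\cA$ of positive integers is \emph{admissible} if $\cA\cup\{0\}$ omits a residue class modulo every prime. This is equivalent to the definition in \cite{Gr,K}. Its \emph{measure} is $\mu(\cA):=\sum_{a\in\cA}1/a$, and $M(x)$ is the largest measure of an admissible subset of $[1,x]$.

If $x+1<q$, then the set
\begin{equation}\label{admset}
\{1\le k\le x:\ kq+b\text{ has no prime factor }p\le x+1\}
\end{equation}
is admissible. Indeed, for $p\le x+1$ it omits the non-zero class of solutions of $kq+b\equiv0\pmod p$, and for larger $p$ it has too few elements.

\begin{lem}\label{L1}
For large $x$ we have $M(x)\le2\log_2x-2.62$. Moreover, $M(x^C)\le M(x)+O_C(1)$ for $x\ge1$ and $C\ge1$.
\end{lem}

\begin{proof}
Let $\cA\subseteq[1,x]$ be admissible, with counting function $\cA(y)$. Let $\Phi(t)$ count the positive integers up to $t$ that are coprime to $30$. Inspection of one period shows that $|\Phi(t)-\frac4{15}t|\le\frac{14}{15}$. So the number of integers coprime to $30$ in an interval of length $t$ differs from $\frac4{15}t$ by at most $\frac{28}{15}$.

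Let $\cD$ consist of the squarefree $e\le z$ coprime to $30$. By the Chinese remainder theorem there is an $N$ such that $N+a$ is coprime to $30\prod_{e\in\cD}e$ for every $a\in\cA\cup\{0\}$. Summing $(\sum_{d\mid n}\lambda_d)^2$ over the $n\in[N,N+y]$ coprime to $30$ and using \eqref{selberg}, we obtain
\begin{equation}\label{Ay}
\cA(y)\le\frac{4y}{15g}+\frac{28}{15}\Bigl(\frac sg\Bigr)^2-1.
\end{equation}
We estimate $\int\cA(y)y^{-2}\,dy$ in three ranges.

\emph{The range $y\le150$.} With $z=1$, \eqref{Ay} shows that the $j$-th element of $\cA$ is at least $(15j-13)/4$. All elements are even, so the first six are at least $2,6,8,12,16,20$, and at most $40$ elements lie below $150$. By convexity, $\sum_{j=7}^{40}4/(15j-13)\le\frac4{15}\log(594.5/84.5)$. Hence
\[
\int_0^{150}\frac{\cA(y)}{y^2}\,dy=\sum_{a\in\cA,\ a\le150}\Bigl(\frac1a-\frac1{150}\Bigr)
\le0.9875+\frac4{15}\log\frac{594.5}{84.5}-\frac{40}{150}<1.2411.
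\]

\emph{The range $150\le y\le10^5$.} For $z<77$, the set $\cD$ consists of $1$ and the primes in $[7,z]$, so $s=\#\cD+2(g-1)$. From \eqref{Ay} we get the following upper bounds.
\[
\begin{array}{c|c|l|l|c|c}
z&\#\cD&\quad g&\text{bound for }\cA(y)&\text{range of }y&\int\cA(y)y^{-2}dy\\ \hline
7&2&1.16666\ldots&0.2286y+6.47&[150,500]&0.3055\\
13&4&1.35&0.1976y+21.63&[500,1400]&0.2313\\
23&7&1.51351\ldots&0.1762y+51.51&[1400,4400]&0.2269\\
43&12&1.65914\ldots&0.1608y+119.3&[4400,12000]&0.1786\\
73&19&1.77734\ldots&0.1501y+248.7&[12000,10^5]&0.3365
\end{array}
\]
Therefore the integral over $[0,10^5]$ is less than $2.52$.

\emph{The range $y\ge10^5$.} Take $z=\sqrt{y/6}>129$, and let $H$ be the sum of $1/n$ over the $n\le z$ coprime to $30$. By partial summation, $\frac{15}4H$ is within $7/z$ of
\[
\log z+\gamma_0+\log2+\tfrac12\log3+\tfrac14\log5=\log z+2.2220\ldots,
\]
where $\gamma_0$ is Euler's constant. Thus $\log z+2.16\le\frac{15}4H\le\log z+2.28$.

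For squarefree $e$, the number $1/\varphi(e)$ equals the sum of $1/n$ over the $n$ with the same prime factors as $e$. It also equals $e^{-1}\sum_{d\mid e}1/\varphi(d)$. Since $\sum_{p\ge7}1/(p(p-1))<0.0565$, it follows that $H\le g\le1.06H$.

Next, $s=\sum_{e\in\cD}\sum_{d\mid e}2^{\omega(d)}/\varphi(d)$. The terms with $d=e$ add up to at most $g^2$. For given $d$ there are at most $\Phi(z/d)-1\le4z/(15d)$ other values of $e$. Hence
\[
\frac{15}4s\le z\prod_{p\ge7}\Bigl(1+\frac2{p(p-1)}\Bigr)+\frac{15}4g^2\le1.12z+0.3(\log z+2.28)^2\le1.24z.
\]
Put $L=L(y):=\frac12\log(y/6)+2.16$. Then \eqref{Ay} gives
\begin{equation}\label{Alarge}
\cA(y)\le\frac yL+\frac{0.48\,y}{L^2}.
\end{equation}
We have $dy/y=2\,dL$ and $L(10^5)>7.02$, so
\[
\int_{10^5}^x\frac{\cA(y)}{y^2}\,dy\le2\log\frac{L(x)}{7.02}+\frac{0.96}{7.02}\le2\log_2x-5.147+o(1).
\]

Finally, $\mu(\cA)=\cA(x)/x+\int_0^x\cA(y)y^{-2}dy\le2\log_2x-2.627+o(1)$, which is the first claim. The second follows from \eqref{Alarge} by partial summation over $(x,x^C]$.
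\end{proof}

\section{Connecting the Kummer ratio with short prime sums}\label{sec:connect}

Taking logarithms in \eqref{quot} at $s=1$ gives
\begin{equation}\label{start}
r(q)=\sum_{\chi(-1)=-1}\ \sum_{n\ge2}\frac{\Lambda(n)\chi(n)}{n\log n}.
\end{equation}
By orthogonality, the terms with $n\le t$ contribute $\frac12(S_1(t)-S_{-1}(t))$, where
\[
S_b(t):=(q-1)\sum_{\substack{p^m\le t\\ p^m\equiv b\ (\mathrm{mod}\ q)}}\frac1{mp^m}.
\]

\subsection{The tail of the series}

\begin{lem}\label{L2}
Fix $U>12/5$. As $q\to\infty$ through good primes,
\[
r(q)=\tfrac12\bigl(S_1(q^U)-S_{-1}(q^U)\bigr)+o(1).
\]
Under RH$_{\rm odd}(q)$ the same holds for every fixed $U>2$.
\end{lem}

\begin{proof}
Let $\Psi(u):=\sum_{\chi(-1)=-1}\psi(u,\chi)$. By \eqref{start} and partial summation, it suffices to show that $\Psi(u)\ll u/\log u$ for $u\ge q^U$. If $\log u\ge q^2$, this follows from the classical bound $\psi(u,\chi)\ll u\exp(-c\sqrt{\log u})$ of \cite[Chapter 20]{Dav}.

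Otherwise put $T=q(\log u)^3$, so that $T\le\min\{q^7,u\}$. As $q$ is good, the functional equation places the non-trivial zeros of height at most $T$ in the strip $0.01\le\beta\le0.99$. The explicit formula \cite[Chapter 19]{Dav} therefore gives
\[
\Psi(u)\ll\sum_{\chi(-1)=-1}\ \sum_{|\gamma|\le T}\frac{u^\beta}{1+|\gamma|}+\frac u{\log u}+q\sqrt u.
\]
The last term and the zeros with $\beta\le\frac12$ contribute $O(q\sqrt u(\log u)^2)$. This is $O(u/\log u)$ because $U>2$, which settles the conditional statement.

For $1\le t\le q^7$, combining \eqref{hux} with the trivial bound $O(qt\log q)$ yields
\[
\sum_\chi N(\sigma,t,\chi)\ll_\eta(qt)^{\min\{1,\,12(1-\sigma)/5\}+\eta}\le t\,q^{12(1-\sigma)/5+8\eta}.
\]
Sort the zeros with $\beta>\frac12$ into dyadic ranges of $1+|\gamma|$ and ranges of $\beta$ of length $1/\log u$. Their total contribution is then
\[
\ll_\eta u(\log u)^2q^{8\eta}\bigl(q^{12/5}/u\bigr)^{1/100}.
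\]
Since $U>12/5$, this is $O(u/\log u)$ for $\eta$ small enough.
\end{proof}

\subsection{The prime powers}
In \cite{K} the prime powers are bounded separately from the primes. The next lemma shows that both fit into a single admissible set. We put
\[
\Sigma_b(q):=\sum_{\substack{k\le q^{3/2}\\ kq+b\text{ prime}}}\frac1k .
\]

\begin{lem}\label{L3}
Let $x=\lfloor(\log q)^2\rfloor$. Uniformly in $t$, as $q\to\infty$,
\begin{equation}\label{Sb}
S_b(t)\le M(x)+(q-1)\sum_{\substack{qx<p\le t\\ p\equiv b\ (\mathrm{mod}\ q)}}\frac1p+o(1).
\end{equation}
Moreover, for good $q$,
\begin{equation}\label{rSigma}
r(q)=\tfrac12\bigl(\Sigma_1(q)-\Sigma_{-1}(q)\bigr)+O(1).
\end{equation}
\end{lem}

\begin{proof}
Write $p^m=kq+b$. Its contribution to $S_b(t)$ is at most $1/(mk)$.

Suppose first that $k\le x$. The $k$ for which $p>x+1$ belong to the set \eqref{admset}, so they contribute at most $M(x)$. If $p\le x+1$, then $m\gg\log q/\log x$, and these terms contribute $O((\log x)^2/\log q)$.

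If $k>x$, then $p^m>qx$, and it remains to treat $m\ge2$. Here we argue as in \cite[Lemma 1]{Gr}. The primes $p>q$ contribute at most $q\sum_{p>q}p^{-2}\ll1/\log q$. For each $m$, at most $m$ primes $p<q$ satisfy $p^m\equiv b\pmod q$. These contribute at most
\[
q\sum_{m\ge2}\min\{(qx)^{-1},2^{-m}\}\ll\frac{\log q}x.
\]
This proves \eqref{Sb}.

For \eqref{rSigma}, apply Lemma \ref{L2} with $U=5/2$. The complete sum over prime powers with $m\ge2$ contributes $O(1)$ to \eqref{start}, by \cite[Lemma 1]{K}. Its part beyond $q^{5/2}$ is $o(1)$, as we have just seen. For the primes, use $(q-1)/(kq+b)=1/k+O(1/(kq))$.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{sec:T1}

Every prime is good, by \cite{OAI} in Part 1) and by hypothesis in Part 2). Fix $U$ as in Lemma \ref{L2} and let $x=\lfloor(\log q)^2\rfloor$. Since $S_b\ge0$, Lemmas \ref{L2} and \ref{L3} and partial summation give
\[
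|r(q)|\le\frac12M(x)+\max_b\frac{q-1}2\int_{qx}^{q^U}\frac{\pi(u;q,b)}{u^2}\,du+o(1).
\]
By Classical Theorem \ref{BT}, the range $u\le q^{3/2}$ contributes at most
\[
\int_{qx}^{q^{3/2}}\frac{du}{u\log(u/q)}=\log_2q-\log2-\log_2x.
\]
In the remaining range substitute $u=q^v$. Its contribution becomes
\[
\frac12\int_{3/2}^U\frac{(q-1)\pi(q^v;q,b)\log q}{q^v}\,dv.
\]
The integrand is bounded, by Classical Theorem \ref{BT}. For almost every $v$ its upper limit as $q\to\infty$ is at most $c(v)$, by Classical Theorem \ref{Iwa}. Fatou's lemma and Lemma \ref{L1} now give
\[
|r(q)|\le\log_2q-1.31+\kappa(U)+o(1),\qquad\kappa(U):=\frac12\int_{3/2}^Uc(v)\,dv-\log2.
\]
We compute
\[
\kappa(12/5)=\frac23\log\frac{19}6+\log\frac{729}{665}-\log2<0.168,\qquad
\kappa(2)=\frac23\log\frac52-\log2<-0.082.
\]
Taking $U$ close to $12/5$ proves Part 1), because $-1.142<-\log3$. Taking $U$ close to $2$ proves Part 2), because $-1.392<-\log4$. \qed

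\section{Proof of Theorem \ref{T2}}\label{sec:T2}

Fix $b$ and let
\[
N_q(y):=\#\{1\le k\le y:\ kq+b\text{ is prime}\}.
\]
Classical Theorem \ref{BT} bounds $N_q(y)$ by about $2y/\log y$, which corresponds to sieving at level $y$. We show that for all but very few $q$ one may sieve at level $y^A$. The parameter $j$ below is half the order of a moment, and it may be as large as a small power of $y$.

\subsection{A Brun--Titchmarsh inequality with few exceptional moduli}

\begin{Prop}\label{P}
For $0<\eta<1/100$ there is a constant $K=K(\eta)\ge1$ with the following property. Suppose that $y\ge K$, that $1\le A\le\log y$, and that the integer $j\ge1$ satisfies
\begin{equation}\label{cond}
K\log(2A)\log(2j)\le\log y,\qquad y^{Aj}\le Q^{1/2-\eta}.
\end{equation}
Then, for all but $O_\eta(\pi(Q)y^{-(1-18\eta)j})$ primes $q\in(\sqrt Q,Q]$,
\begin{equation}\label{goal}
N_q(y)\le\frac{(2+10\eta)\,y}{A\log y}.
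\end{equation}
\end{Prop}

\begin{proof}
\emph{Step 1: the weights.} Put
\[
z=y^{A/2},\qquad w=y^\eta,\qquad v=y^{\eta^2},\qquad h=\lceil\eta^{-1}\log(A/\eta^2)\rceil.
\]
Call a prime \emph{small} if it is at most $v$, and \emph{large} otherwise. Let $\cD$ be the set of squarefree $d\le z$ that have at most $h$ large prime factors and whose small prime factors have product at most $w$. This set is closed under taking divisors.

Let $g_0$ be the sum of $1/\varphi(d)$ over all squarefree $d\le z$, so $g_0\ge\log z$. The multiples of a prime $p$ contribute at most $g_0/(p-1)$ to it. By Markov's inequality and Mertens' estimates,
\[
g_0-g\le g_0\Bigl(\frac1{\log w}\sum_{p\le v}\frac{\log p}{p-1}+\frac1h\sum_{v<p\le z}\frac1{p-1}\Bigr)\le3\eta g_0
\]
if $K$ is large. Hence $g\ge(1-3\eta)\log z$.

Let $P=\prod_{p\le z}p$ and $\Gamma=(\Z/P\Z)^*$. For $a\in\Gamma$ define
\[
F(a):=\sum_{k\le y}\Bigl(\sum_{d\mid ka+b}\lambda_d\Bigr)^2=\sum_{m\mid P}\rho_mI_m(a),
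\]
where
\[
\rho_m:=\sum_{[d,d']=m}\lambda_d\lambda_{d'},\qquad I_m(a):=\#\{k\le y:m\mid ka+b\}.
\]
We have $|\rho_m|\le3^{\omega(m)}$. Let $\cM$ be the set of $m\mid P$ with $m\le z^2$ that have at most $2h$ large prime factors and whose small prime factors have product at most $w^2$. It is closed under taking divisors and contains the support of $\rho_m$. If $q>\sqrt Q$ is prime, then $q-1>z$, and so
\begin{equation}\label{major}
N_q(y)\le F(q).
\end{equation}

\emph{Step 2: decomposition by conductor.} Expand $F$ in the characters of $\Gamma$, and let $F_f$ be the sum of the terms of conductor exactly $f$. It depends only on $a\bmod f$, and it vanishes unless $f\in\cM$. The term $F_1$ is the mean of $F$. For a function $G$ on $(\Z/f\Z)^*$ write $\|G\|^2=\sum_a|G(a)|^2$, without normalisation.

The function $I_m$ has a component of conductor $f$ only if $m=fl$ for some $l$. In that case, averaging $I_m$ with $a\bmod f$ held fixed gives $\nu(a)/\varphi(l)$, where
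\[
\nu(a):=\#\{k\le y:(k,l)=1,\ ka\equiv-b\ (\mathrm{mod}\ f)\}.
\]
By inclusion--exclusion,
\begin{equation}\label{nu}
\Bigl|\nu(a)-\frac{\varphi(l)y}{lf}\Bigr|\le2^{\omega(l)}.
\end{equation}
We shall use that $\sum_{l\mid P}6^{\omega(l)}/\varphi(l)\ll(\log z)^6$ and that $\log z\le(\log y)^2$. Taking $f=1$ and using \eqref{selberg}, we find
\begin{equation}\label{mean}
F_1=\frac yg+O((\log z)^6)\le\frac{(2+9\eta)\,y}{A\log y}.
\end{equation}

Now let $f>1$. The component of $I_m$ of conductor $f$ is the orthogonal projection of $\nu/\varphi(l)$ onto the span of the primitive characters modulo $f$. This projection annihilates constants. So if $f\le y$, then by \eqref{nu} the component has norm at most $\sqrt y\,2^{\omega(l)}/\varphi(l)$. If $f>y$, then $\nu$ takes only the values $0$ and $1$, and $\sum_a\nu(a)\le y$, so the same bound holds. Summing over $l$, we obtain
\begin{equation}\label{norm}
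\|F_f\|\le\sqrt y\,3^{\omega(f)}\sum_{l\mid P}\frac{6^{\omega(l)}}{\varphi(l)}\le B:=C_0\sqrt y\,9^hw^4(\log z)^6
\end{equation}
for $1<f\in\cM$, with $C_0$ absolute. Here we used $3^{\omega(n)}\le n^2$ for the product $n$ of the small prime factors of $f$.

\emph{Step 3: the moment on $\Gamma$.} Let $\mathbb E$ denote the mean over $\Gamma$. Then
\[
\mathbb E(F-F_1)^{2j}=\sum_{1<f_1,\dots,f_{2j}\in\cM}\mathbb E\,F_{f_1}\cdots F_{f_{2j}}.
\]
A term vanishes if some prime divides exactly one of the $f_i$. For the other terms we claim that, with $n=[f_1,\dots,f_{2j}]$,
\begin{equation}\label{fund}
\sum_{a\in(\Z/n\Z)^*}\ \prod_i|F_{f_i}(a)|\le\prod_i\|F_{f_i}\|.
\end{equation}
To see this, take a prime $p\mid n$ and sum over $a\bmod p$ with the other coordinates of $a$ fixed. At least two factors have $p\mid f_i$. By the Cauchy--Schwarz inequality, the sum of the product of those factors is at most the product of their $\ell^2$-norms in the coordinate $a\bmod p$. Each such partial norm is a function of $a\bmod f_i/p$, and its norm is again $\|F_{f_i}\|$. Induction on $\omega(n)$ proves \eqref{fund}.

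By \eqref{norm} and \eqref{fund}, each term is at most $B^{2j}/\varphi(n)$ in absolute value. Any $n$ that occurs has at most $4jh$ large prime factors. Given $n$, there are thus at most $w^2(4jh+1)^{2h}$ choices for each $f_i$. Since $\sum_{n\mid P}1/\varphi(n)\ll\log z$, it follows that
\[
\mathbb E(F-F_1)^{2j}\le\bigl(C_1\sqrt y\,w^6(15jh)^{2h}(\log z)^7\bigr)^{2j}
\]
with $C_1$ absolute. Now $h\ll_\eta\log(2A)\ll\log_2y$. So if $K$ is large, the first condition in \eqref{cond} gives $(15jh)^{2h}\le y^\eta$, and also $C_1(\log z)^7\le y^\eta$. Hence
\begin{equation}\label{moment}
\mathbb E(F-F_1)^{2j}\le y^{(1+16\eta)j}.
\end{equation}

\emph{Step 4: transfer to the primes.} Write $(F-F_1)^j=\sum_\chi c_\chi\chi$. The characters that occur have conductor at most $z^{2j}=y^{Aj}\le Q^{1/2-\eta}$. By Parseval's identity, $\sum|c_\chi|^2$ is the left-hand side of \eqref{moment}. Therefore \eqref{LS2} gives
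\[
\sum_{\sqrt Q<q\le Q}(F(q)-F_1)^{2j}\ll_\eta\pi(Q)\,y^{(1+16\eta)j}.
\]
If \eqref{goal} fails, then \eqref{major} and \eqref{mean} show that $F(q)-F_1\ge\eta y/(A\log y)\ge y^{1-\eta}$. The number of such $q$ is therefore $O_\eta(\pi(Q)y^{-(1-18\eta)j})$.
\end{proof}

\subsection{The contribution of large $k$}
The primes $q\le\sqrt Q$ and the primes that are not good can be placed in the exceptional set, since $e^{-W}\ge Q^{-1/2}$. By \eqref{rSigma} it suffices to bound $\frac12\Sigma_b(q)$ for each $b$. Fix $\eta$ small in terms of $\eps$, let $K=K(\eta)$, and put $y_0:=W^{3K}$.

For each of the values $y=y_0(1+\eta)^i$, $i\ge0$, choose
\[
j=\Bigl\lceil\frac W{(1-18\eta)\log y}\Bigr\rceil+1,\qquad
A=\min\Bigl\{\frac{(1/2-\eta)\log Q}{j\log y},\ \frac{\log y}{\log y_0}\Bigr\}.
\]
If $A<1$, then \eqref{goal} holds for all $q>\sqrt Q$ by Classical Theorem \ref{BT}. Suppose that $A\ge1$. We have
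\[
\log(2A)\le A\le\frac{\log y}{3K\log W},\qquad\log(2j)\le\log(4W)\le3\log W,
\]
so Proposition \ref{P} applies. It gives \eqref{goal} with $O_\eta(\pi(Q)e^{-W}y^{-1/2})$ exceptions. Summed over $i$, the number of exceptions is $O_\eta(\pi(Q)e^{-W})$.

For the remaining $q$ we insert
\[
\frac1{A\log y}\le\frac j{(1/2-\eta)\log Q}+\frac{\log y_0}{(\log y)^2}
\]
into \eqref{goal} and obtain
\[
\frac{N_q(y)}y\le\frac{(4+O(\eta))W}{\log Q\,\log y}+O\Bigl(\frac1{\log Q}+\frac{\log y_0}{(\log y)^2}\Bigr),
\]
with absolute implied constants. As $N_q$ is non-decreasing, this extends to all real $y\ge y_0$ at the cost of a factor $1+\eta$. Partial summation now yields
\begin{equation}\label{largek}
\sum_{\substack{y_0<k\le Q^{3/2}\\ kq+b\text{ prime}}}\frac1k\le(4+O(\eta))\frac W{\log Q}\log_2Q+O(1).
\end{equation}

\subsection{The contribution of small $k$}
Put $X:=W/\log_2Q\ge1$. It remains to show that, outside a further set of $O(\pi(Q)e^{-W})$ primes,
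\begin{equation}\label{smallk}
\sum_{\substack{k\le y_0\\ kq+b\text{ prime}}}\frac1k\le M(X)+O_\eta(1).
\end{equation}
Since $y_0\le(\log Q)^{3K}$, the $k$ in this sum form an admissible set, by \eqref{admset}. If $W>(\log_2Q)^2$, then $y_0\le X^{6K}$, and \eqref{smallk} holds for every $q>\sqrt Q$ by Lemma \ref{L1}.

Suppose that $W\le(\log_2Q)^2$, so that $y_0\le(\log_2Q)^{6K}$. Put $J=\lceil2X\rceil+2$, and note that $J\le5X\le y_0$. Fix distinct $k_1,\dots,k_J\le y_0$. The $q>\sqrt Q$ for which all $k_iq+b$ are prime omit $J$ classes modulo each prime $p$ with $y_0<p\le z:=Q^{1/(8J)}$.

We apply \eqref{LS1}. Without the condition $d\le\sqrt Q$, the sum there equals $\prod_p(1-J/p)^{-1}$. The mean of $\log d$ with respect to its terms is $J\sum_p(\log p)/p\le\frac18\log Q$. By Markov's inequality, the restricted sum is therefore at least
\[
\frac34\prod_{y_0<p\le z}\Bigl(1-\frac Jp\Bigr)^{-1}\ge\frac34\exp\Bigl(J\sum_{y_0<p\le z}\frac1p\Bigr)=(\log Q)^{(1+o(1))J}.
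\]
There are at most $y_0^J=(\log Q)^{o(J)}$ choices of the $k_i$. Hence the number of $q\in(\sqrt Q,Q]$ with $N_q(y_0)\ge J$ is at most $Q(\log Q)^{-J/2}\ll\pi(Q)e^{-W}$.

For the other $q$, the sum in \eqref{smallk} has fewer than $J\le5X$ terms. Those with $k>X$ contribute at most $5$, and the rest contribute at most $M(X)$. This proves \eqref{smallk}. Theorem \ref{T2} follows from \eqref{rSigma}, \eqref{largek} and \eqref{smallk}. \qed

\subsection{Proof of the Corollary}
By Lemma \ref{L1}, the inequality of Theorem \ref{T2} implies that
\[
R^*(q)\ll_\eps\log\Bigl(\frac{2W}{\log_2Q}\Bigr)(\log Q)^{(2+\eps)W/\log Q}.
\]
We may assume that $q>\sqrt Q$.

For Part 1), let $\eps<\theta/2$ and $W=(\theta/2-\eps)\log Q$. Then $R^*(q)\ll(\log Q)^{\theta-\eps}\log_2Q$, which is $o((\log q)^\theta)$.

For Part 2), take $\eps=1$ and $W=\log Q/\log_2Q$.

For Part 3), take $\eps=1$ and $W=e^{cV}\log_2Q$ with $c\le\frac12$. Then $R^*(q)\le C(1+cV)$ with $C$ absolute. This is at most $V$ if $c\le1/(2C)$ and $V\ge2C$. \qed

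\section{Remarks on Theorems \ref{T1} and \ref{T2}}\label{sec:remarks}

\begin{Rem}[On the sharpness of Theorem \ref{T2}]
Take $\eps=1$ and $W=X\log_2Q$ with $X\ge2$ fixed. Assume the Hardy--Littlewood conjecture in the following form: for admissible $\cA$, there are $\gg_\cA Q(\log Q)^{-\#\cA-1}$ primes $q\le Q$ such that $aq+1$ is prime for all $a\in\cA$. Then the term $\frac12M(X)$ cannot be lowered by more than an absolute constant.

To see this, choose $\cA\subseteq[1,X]$ admissible with $\mu(\cA)=M(X)$, and note that $\#\cA\le X/2$. By the upper bound sieve, only $O_X(Qy_0(\log y_0/\log Q)^{\#\cA+2})$ of the primes $q$ above have $kq-1$ prime for some $k\le y_0$. This is negligible, and so is the exceptional set for \eqref{largek}. Hence most of these $q$ satisfy $\Sigma_1(q)\ge M(X)$ and $\Sigma_{-1}(q)=O(1)$. By \eqref{rSigma}, they satisfy $r(q)\ge\frac12M(X)-O(1)$. Their number is of larger order than $\pi(Q)e^{-W}$.
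\end{Rem}

\begin{Rem}[On Granville's prediction]
With $W=\log Q/\log_2Q$, Theorem \ref{T2} gives
\[
|r(q)|\le\tfrac12M(\log q)+O(1)
\]
for all but $O(Q^{1-1/\log_2Q})$ primes $q\le Q$. Granville \cite{Gr} showed that $M(x)$ has order $\log_2x$. If in fact $M(x)\sim\log_2x$, then the bound above is exactly his prediction $R^*(q)\le(\log_2q)^{1/2+o(1)}$ for these primes. Unconditionally, Part 3) of the Corollary gives $R^*(q)\le(\log_2Q)^{1/2}$ for all but $O(Q\exp(-e^{c\sqrt{\log_2Q}}))$ primes $q\le Q$.
\end{Rem}

\begin{Rem}[On the bound for all primes]
From \eqref{rSigma}, \eqref{admset} and Classical Theorem \ref{BT} we get $|r(q)|\le\frac12M(q)+O(1)$ for every good $q$. A bound $M(x)\le(2-2\delta)\log_2x+O(1)$ would therefore give $R^*(q)\ll(\log q)^{1-\delta}$ with no exceptions. This asks for an improvement, on logarithmic average, of the constant $2$ in the sieve bound for intervals, which we have not achieved. The constant $\frac13$ can be reduced slightly by using \cite{CGL} in place of \eqref{hux}, and \cite{XZ} in place of Classical Theorem \ref{Iwa}.
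\end{Rem}

\begin{Rem}[On the methods]
The division of \eqref{start} into ranges follows \cite{Gr,LZ,K}. Treating the smallest primes exactly before applying the $\Lambda^2$-sieve, as in Lemma \ref{L1}, is an idea of Selberg \cite{Sel}; see also \cite{RS}. Inequality \eqref{fund} is the fundamental lemma of Montgomery and Vaughan \cite{MV2} on moments of reduced residues. Applying the large sieve to a high power is a familiar device in the study of values of $L$-series; compare \cite{GS}. Related moment arguments for primes and rough numbers in short intervals appear in \cite{Kup,GT}.
\end{Rem}

\end{document}
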